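\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ga}{\mathbf{\Gamma}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hk}{\hat\kappa}

\title{Integrability of the vectorial Sokolov--Wolf Hamiltonians
on a single symplectic leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find all real vectorial Hamiltonians of Sokolov and Wolf which have an
additional integral on at least one four-dimensional symplectic leaf. Only
the four known families occur, so there is no case of Goryachev--Chaplygin
type. The integrals are allowed to be meromorphic, except on one hypersurface
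of parameters, where they are assumed rational. The `mysterious' case is shown
to be non-integrable on every nonzero real common level of the energy and the
Casimirs. The obstructions come from the nonlinear holonomy of two invariant
hypersurfaces.
\end{abstract}

\section{Introduction and main results}

Sokolov and Wolf \cite{SW} singled out the `vectorial' Hamiltonians
\begin{equation}\label{1.1}
H=c_1(\mathbf a,\mathbf b)|\M|^2+c_2(\mathbf a,\M)(\mathbf b,\M)
+(\mathbf b,\M\times\Ga),
\end{equation}
where $\mathbf a$ and $\mathbf b\ne0$ are constant vectors and the components
of $\M,\Ga$ satisfy
\[
\{M_i,M_j\}=\varepsilon_{ijk}M_k,\quad
\{M_i,\gamma_j\}=\varepsilon_{ijk}\gamma_k,\quad
\{\gamma_i,\gamma_j\}=K\varepsilon_{ijk}M_k .
\]
This is the bracket of $so(4)$, $e(3)$ or $so(3,1)$ according as $K$ is
positive, zero or negative. Its Casimirs are $J_1=(\M,\Ga)$ and
$J_2=K|\M|^2+|\Ga|^2$. After a rotation and a rescaling we have
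$\mathbf b=(0,0,1)$, $\mathbf a=(a_1,0,a_3)$ and
\begin{equation}\label{1.2}
H=\alpha|\M|^2+\beta M_3^2+\delta M_1M_3+M_1\gamma_2-M_2\gamma_1,
\end{equation}
with $\alpha=c_1a_3$, $\beta=c_2a_3$, $\delta=c_2a_1$.

Under the constraint $|\mathbf a|^2=-K$, the Kowalewski--Lyapunov test leaves
five possibilities \cite{SW}:
\begin{enumerate}
\item[(1)] $c_2=0$, with the integral $M_3$;
\item[(2)] $c_1=1$, $c_2=-2$, with a cubic integral \cite{TG};
\item[(3)] $c_1=1$, $c_2=-1$, with a quartic integral \cite{Sok04};
\item[(4)] $c_1=1$, $c_2=-1/2$, with an integral of degree six \cite{SW};
\item[(5)] $c_1=c_2=1$, the `mysterious' case.
\end{enumerate}
Sokolov and Wolf also classified, by computer, the cases with a polynomial
integral of degree at most eight. Sakovich \cite{Sak} showed that case (5)
fails the Painlev\'e test if $a_1a_3\neq0$. The question of its integrability
was raised again in \cite{Sok25}, and Christov \cite{Chr} recently stated that
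it has no additional meromorphic integral.

These results concern the whole phase space. A system which is not integrable
there may still be integrable on one symplectic leaf, as the
Goryachev--Chaplygin top is, or on one energy level. For the heavy top with
zero area constant the leaf problem was solved by Ziglin \cite{Z}. Here we
solve it for all Hamiltonians (\ref{1.2}) and all leaves.

By a \emph{leaf} we mean the variety $\{J_1=j,\ J_2=k\}\subset\mathbb C^6$,
and by a \emph{level} its intersection with $H=h$. An \emph{additional
integral on a leaf} is a first integral defined on that leaf and functionally
independent of $H$. An \emph{integral on a level} is a first integral defined
on that level and non-constant on each of its components.

\begin{thm}\label{Th1}
Let $a_1,a_3\in\mathbb C\setminus\{0\}$, $\alpha=\beta=a_3$, $\delta=a_1$ and
$K=-a_1^2-a_3^2$. If
\[
(k+2a_3h)^2+4a_1^2(j^2+h^2)\ne0,
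\]
then there is no meromorphic integral on the level $(j,k,h)$. For real
$a_1,a_3$ this covers every real $(j,k,h)\neq(0,0,0)$.
\end{thm}

\begin{thm}\label{Th2}
Let $K,\alpha,\beta,\delta,j,k$ be real, with $k\neq0$ if $K=0$. The following
are equivalent:
\begin{enumerate}
\item[\rm(i)] the Hamiltonian (\ref{1.2}) has an additional rational integral
on the leaf $(j,k)$;
\item[\rm(ii)] either $\delta=0$, or $\beta=-\nu\alpha$ and
$\delta^2=-\nu^2(K+\alpha^2)$ for some $\nu\in\{2,1,\frac12\}$.
\end{enumerate}
If $K+\alpha^2\ne0$, they are also equivalent to:
\begin{enumerate}
\item[\rm(iii)] there is an additional meromorphic integral on the leaf
$(j,k)$.
\end{enumerate}
\end{thm}

Condition (ii) describes exactly the cases (1)--(4). Thus integrability on one
leaf forces integrability on all of them. Theorem \ref{Th2} covers every
four-dimensional real leaf, including the nilpotent cone $j=k=0$ of $so(3,1)$,
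and it does not assume that $|\mathbf a|^2=-K$. In this theorem `leaf' cannot
be replaced by `level': for $\alpha=\beta=0$ and any $\delta$, the function
$M_1^2M_3^2/(M_1^2+M_2^2)$ is an integral on $H=0$. We do not decide whether
transcendental integrals can exist when $K+\alpha^2=0$.

Theorem \ref{Th1} contains the statement of \cite{Chr}, but our proof does not
use that paper, whose argument has a gap. It applies the Morales--Ramis
theorem \cite{M} along a solution with $M_1=M_3=\gamma_2=0$ and
$M_2=\operatorname{sn}(a_1t,\varkappa)$. On this subspace
$\dot M_2^2=a_1^2M_2^4+\cdots$, so the solution has to be
$M_2=\varkappa\operatorname{sn}(a_1t,\varkappa)$. Then
$\exp(a_1\int M_2\,dt)=\operatorname{dn}-\varkappa\operatorname{cn}$ is
elliptic, and the Galois group of the normal variational equation is unipotent
and abelian.

We therefore use obstructions of higher order, in the spirit of Morales-Ruiz,
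Ramis and Sim\'o \cite{MRS}. Commutators of higher order monodromies are used
in this way in \cite{Simon}, and Legendre functions appear in second order
conditions for homogeneous potentials in \cite{Combot}. The logarithms behind
Theorem \ref{Th1} are of the kind detected by Sakovich.

The paper is organized as follows. Section 2 contains the non-integrability
criterion and some facts about Legendre functions. Theorems \ref{Th1} and
\ref{Th2} are proved in Sections 3 and 4.

\section{Preliminaries}

Consider a Hamiltonian system whose time runs over a Riemann surface,
\begin{equation}\label{2.1}
d\psi=\partial_p\Omega,\qquad dp=-\partial_\psi\Omega,\qquad
\Omega=p\,\Omega_1+\sum_{l\ge2}p^l\,\Omega_l(\psi).
\end{equation}
The $\Omega_l$ are holomorphic one-forms on the surface, $\Omega_1$ does not
depend on $\psi$, and $\psi$ is taken modulo $2\pi i$. Put
$\psi_0=\psi-\int\Omega_1$. In the variables $(\psi_0,p)$ the Hamiltonian form
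is $\widetilde\Omega=\Omega-p\,\Omega_1$.

Let $\sigma$ be a loop with $\oint_\sigma\Omega_1\in2\pi i\mathbb Z$.
Continuation of solutions along $\sigma$ gives a holonomy map which fixes the
line $p=0$ pointwise. The bracket of terms of orders $l$ and $l'$ in $p$ has
order at least $l+l'-1$. So, by the Magnus expansion \cite{Mag}, the holonomy
is formally the time-one map of a Hamiltonian
\begin{equation}\label{2.2}
N_\sigma=\oint_\sigma\widetilde\Omega
+\bigl(\text{iterated integrals of brackets of }\widetilde\Omega\bigr)
=p^2\oint_\sigma\Omega_2+O(p^3).
\end{equation}
The following is an elementary form of the principle of \cite{Z,MRS}.

\begin{prop}\label{P1}
Let $\sigma,\sigma'$ be two such loops with a common base point. If
(\ref{2.1}) has a non-constant first integral $F$, meromorphic near some
solution $p=0$, $\psi_0=\mathrm{const}$ over $\sigma\cup\sigma'$, then
$\{N_\sigma,N_{\sigma'}\}=0$.
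\end{prop}

\begin{proof}
At the base point expand $F$ as a Laurent series in $p$, with coefficients
meromorphic in $\psi_0$. The holonomy acts on the field of such series by an
operator $T_\sigma$, and $T_\sigma-1$ raises the order in $p$. Hence
$T_\sigma F=F$ implies $\{F,N_\sigma\}=(\log T_\sigma)F=0$. Likewise
$\{F,N_{\sigma'}\}=0$. Both $dN_\sigma$ and $dN_{\sigma'}$ are therefore
proportional to $dF\ne0$.
\end{proof}

We write $f_\mu=P_{\mu-1/2}$ and $g_\mu=Q_{\mu-1/2}$ for the Legendre
functions on $(-1,1)$, and recall the following from \cite[Ch.~14]{DLMF}.
First, with $x=\cos\vartheta$,
\begin{equation}\label{2.3}
f_\mu(x)={}_2F_1\Bigl(\tfrac12-\mu,\tfrac12+\mu;1;\frac{1-x}2\Bigr)
=\frac1{\pi\sqrt2}\int_{-\vartheta}^{\vartheta}
\frac{e^{i\mu\varphi}\,d\varphi}{\sqrt{\cos\varphi-\cos\vartheta}}.
\end{equation}
The functions $f_\mu(x)$ and $f_\mu(-x)$ are independent solutions of
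Legendre's equation unless $\mu\in\frac12+\mathbb Z$. For integer $n\geq0$ we
have $g_n(x)=\frac\pi2(-1)^nf_n(-x)$. Both families satisfy
\begin{equation}\label{2.4}
(x^2-1)f_\mu'=(\mu+\tfrac12)(f_{\mu+1}-xf_\mu),
\end{equation}
and
\begin{equation}\label{2.5}
(1-x^2)(f_\mu g_\mu'-f_\mu'g_\mu)
=(\mu+\tfrac12)(f_{\mu+1}g_\mu-f_\mu g_{\mu+1})=1 .
\end{equation}
Finally, at $x=0$ we have $f_nf_n'\neq0$ for integer $n$, and
\begin{equation}\label{2.6}
f_\mu''=(\tfrac14-\mu^2)f_\mu,\qquad
f_{2n}=(-1)^n\varsigma_nf_0,\qquad f_{2n}'=(-1)^nf_0'/\varsigma_n,
\end{equation}
where $\varsigma_n=(1/4)_n/(3/4)_n$ is positive and strictly decreasing.

\section{Proof of Theorem \ref{Th1}}

In this section the parameters in (\ref{1.2}) are complex and $\delta\ne0$. We
fix a level and put
\begin{gather*}
\Delta^2=-K-\alpha^2,\qquad \kappa=\alpha+2\beta,\\
\ell=k+2\alpha h,\qquad q=j^2+h^2,\qquad D=\ell^2+4\Delta^2q .
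\end{gather*}
If $\Delta\ne0$, we also put $\nu=\delta/\Delta$. The sign of $\Delta$ is
chosen so that $\nu>0$ whenever $\nu$ is real.

The equations of motion for $\M$ are
\begin{align*}
\dot M_1&=2\beta M_2M_3+\delta M_1M_2+M_3\gamma_1-M_1\gamma_3,\\
\dot M_2&=-2\beta M_1M_3+\delta(M_3^2-M_1^2)+M_3\gamma_2-M_2\gamma_3,\\
\dot M_3&=-\delta M_2M_3 .
\end{align*}
Near the invariant hypersurface $M_3=0$ we use variables of Andoyer type:
\begin{gather*}
w=G^2=|\M|^2,\qquad \M=(r\cos\phi,\,r\sin\phi,\,m),\qquad r=G\sqrt{1-m^2/w},\\
\xi=-\frac Gr(M_1\gamma_2-M_2\gamma_1),\qquad \zeta=\frac{w\gamma_3-jm}r .
\end{gather*}
Then $\xi^2+\zeta^2=|\M\times\Ga|^2=kw-Kw^2-j^2$, and $H=h$ gives
\begin{equation}\label{3.1}
\xi=\frac Gr(\alpha w+\beta m^2-h)+\delta Gm\cos\phi .
\end{equation}
With $\xi$ regarded as this function of $(G,\phi,m)$, the equations of motion
become
\[
(\dot G,\dot\phi,\dot m)=-\frac rG\,(\zeta,\ \partial_m\xi,\ -\partial_\phi\xi).
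\]
At $m=0$ we have $\xi=\xi_0:=\alpha w-h$ and $\zeta=Y$, where
\begin{equation}\label{3.2}
Y^2=\Delta^2G^4+\ell G^2-q .
\end{equation}

Define $\cK$, vanishing at $m=0$, by $\xi=\xi_0\cos\cK+Y\sin\cK$. Then
$\zeta=\partial\xi/\partial\cK$, so $\cK$ is the Hamiltonian for $(\phi,m)$
with $G$ as time. The canonical change
\[
\sin\phi=\tanh\psi,\qquad \cos\phi=1/\cosh\psi,\qquad m=p\cosh\psi
\]
brings the system to the form (\ref{2.1}), with $\Omega=\cK\,dG$, on the curve
(\ref{3.2}) with the points $GY=0$ removed. By (\ref{3.1}),
\begin{multline}\label{3.3}
Y\sin\cK+\xi_0(\cos\cK-1)\\
=\delta Gp+\frac12\Bigl(\kappa-\frac hw\Bigr)m^2
+\frac1{8w}\Bigl(\alpha+2\kappa-\frac{3h}w\Bigr)m^4+O(p^6).
\end{multline}
In particular $\cK=\cK_1p+\cK_2p^2+\cdots$, where
\begin{equation}\label{3.4}
\cK_1=\frac{\delta G}Y,\qquad
\cK_2=\frac{(\kappa-h/w)\cosh^2\psi}{2Y}+\frac{\delta^2w\xi_0}{2Y^3}.
\end{equation}
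A meromorphic integral on the level gives an integral of this system, which is
meromorphic near $p=0$ wherever $\cosh\psi\neq0$. Over given loops the
solution $\psi_0=\mathrm{const}$ avoids the zeros of $\cosh\psi$ for almost
all $\psi_0$. Hence Proposition \ref{P1} applies. We write $X=e^{2\psi}$ and
$Z=e^{2\psi_0}$.

Let $\Delta\neq0$. Near the point at infinity where $Y\sim\Delta G^2$, the
function $\cK$ is a series in $p/G$ and $G^{-2}$ whose coefficients are
Laurent polynomials in $X$. We try to linearize the system there by a
generating function $S=P\psi+\sum_{l\ge2}S_lP^l$:
\begin{equation}\label{3.5}
\partial_GS+\cK(G,\psi,\partial_\psi S)=\cK_1P,\qquad
S_l=G^{1-l}\bigl(s_l(X)+O(G^{-2})\bigr).
\end{equation}
Put $\rho=P/G$ and ${}'=d/d\psi$. To leading order in $G^{-2}$, (\ref{3.5})
says that
\[
\cK=\nu\rho+\sum(l-1)s_l\rho^l,\qquad p/G=\rho+\sum s_l'\rho^l .
\]
We substitute this in (\ref{3.3}) and divide by $\Delta w$. With
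$\ha=\alpha/\Delta$, $\hk=\kappa/\Delta$ and $C=(X+2+X^{-1})/4$, we obtain
\begin{equation}\label{3.6}
(l-1)s_l-\nu s_l'=r_l,\qquad l\geq2,
\end{equation}
where
\begin{align*}
r_2={}&\tfrac12\ha\nu^2+\tfrac12\hk C,\\
r_3={}&\ha\nu s_2+\tfrac16\nu^3+\hk Cs_2',\\
r_4={}&\tfrac12\ha s_2^2+2\ha\nu s_3+\tfrac12\nu^2s_2-\tfrac1{24}\ha\nu^4
+\tfrac12\hk C(s_2'^2+2s_3')+\tfrac18(\ha+2\hk)C^2,\\
r_5={}&3\ha\nu s_4+2\ha s_2s_3+\tfrac12\nu s_2^2+\nu^2s_3
-\tfrac16\ha\nu^3s_2-\tfrac1{120}\nu^5\\
&+\hk C(s_4'+s_2's_3')+\tfrac12(\ha+2\hk)C^2s_2' .
\end{align*}
The left side of (\ref{3.6}) multiplies $X^a$ by $l-1-2a\nu$. We denote the
coefficients of $X^a$ in $s_l$ and $r_l$ by $s_{l,a}$ and $r_{l,a}$.

\begin{prop}\label{P2}
Let $\Delta D\ne0$ and $2\nu\in\mathbb N$, and suppose that there is a
meromorphic integral on the level. If Laurent polynomials $s_2,\dots,s_{l-1}$
solve (\ref{3.6}), then $r_{l,a}=0$ for $2a\nu=l-1$.
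\end{prop}

\begin{proof}
Let $\theta=\int\cK_1dG=\nu\ln G+O(G^{-2})$. Suppose that $S_2,\dots,S_{l-1}$
have been found. The coefficient of $P^lX^a$ in (\ref{3.5}) has the form
\[
\frac d{dG}\bigl(e^{2a\theta}S_{l,a}\bigr)=-e^{2a\theta}R_{l,a},\qquad
R_{l,a}=G^{-l}\bigl(r_{l,a}+O(G^{-2})\bigr),
\]
where the last factor is a convergent series in $G^{-2}$. If the right side
has no term $G^{-1}$, termwise integration gives $S_{l,a}$ of the required
form. For $2a\nu=l-1$ its leading coefficient can be prescribed arbitrarily,
and the absence of $G^{-1}$ means that $r_{l,a}=0$. So it suffices to show
that $G^{-1}$ never occurs.

Suppose it occurs first at order $l$. This is possible only for
$2a\nu\ge l-1$, hence only for $a\ge1$. The canonical transformation generated
by $P\psi+\sum_{i<l}S_iP^i$ is single-valued and changes the Hamiltonian to
\[
\cK_1P+P^l\sum_aR_{l,a}X^a+O(P^{l+1}).
\]
Let $\sigma$ be a large circle traversed twice. Then
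$N_\sigma=p^lU(Z)+O(p^{l+1})$, where $U$ is a nonzero polynomial without
constant term.

The system is invariant under $(Y,\psi)\mapsto(-Y,-\psi)$. The corresponding
circle $\sigma'$ at the other point at infinity therefore gives
$N_{\sigma'}=p^lV(1/Z)+O(p^{l+1})$, with $V$ of the same kind. Since $D\ne0$,
the curve (\ref{3.2}) is irreducible, and the two loops can be joined to one
base point. This affects the leading terms only by a rescaling of $Z$. As
$U(Z)/V(1/Z)$ is not constant, $\{N_\sigma,N_{\sigma'}\}\ne0$, contrary to
Proposition \ref{P1}.
\end{proof}

For $\nu=1$ we get $s_{2,1}=-\hk/8$, and hence
\begin{equation}\label{3.7}
r_{3,1}=-\tfrac18\,\hk(\hk+\ha).
\end{equation}
In the situation of Theorem \ref{Th1} we have $\Delta=a_1$, $\nu=1$,
$\alpha=a_3$, $\kappa=3a_3$, and the hypothesis on the level is $D\ne0$. Since
$r_{3,1}=-3a_3^2/(2a_1^2)\ne0$, the theorem follows from Proposition
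\ref{P2}.\qed

\section{Proof of Theorem \ref{Th2}}

The main part is the implication (iii)$\Rightarrow$(ii) for $\Delta\ne0$. Let
$\delta\neq0$, and let $F$ be an additional meromorphic integral on the leaf.
For all but countably many $h$, it restricts to an integral on the level. The
coefficients of $N_\sigma$ are analytic in $h$. So the relations of
Proposition \ref{P1} hold for every $h$ with $qD\neq0$. Our assumptions ensure
that $qD$ does not vanish identically in $h$.

\subsection{Conditions of second order}

For $\Delta qD\neq0$ put
\[
c=\frac{\sqrt D}{2\Delta^2},\qquad x=\frac\ell{\sqrt D}\neq\pm1,\qquad
\eta=\frac hc,
\]
and introduce the operators
\[
L=2\eta\,\partial_x-\kappa,\qquad
L_0=L+\nu^2\bigl[(\eta+\alpha x)\bigl(x+2(x^2-1)\partial_x\bigr)-\alpha\bigr].
\]

\begin{prop}\label{P3}
If there is a meromorphic integral on the level, then:
\begin{enumerate}
\item[\rm(a)] for $2\nu\notin\mathbb Z$, we have $h=\kappa=0$;
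\item[\rm(b)] for $\nu=n+\frac12$, we have $LP_n=0$, where $P_n$ is the
Legendre polynomial;
\item[\rm(c)] for $\nu=n\in\mathbb N$, we have
$Lf_n\cdot L_0g_0=Lg_n\cdot L_0f_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Parametrize (\ref{3.2}) by $w=cu$, $u=\cosh\tau-x$, $Y=\Delta c\sinh\tau$.
Then $\cK_1dG=\nu\,d\tau/2$, so $X=Ze^{\nu\tau}$. By (\ref{3.4}), the form
$\cK_2\,dG$ is a constant multiple of
\[
\Bigl[\Bigl(\frac\eta u-\kappa\Bigr)\bigl(Ze^{\nu\tau}+2+Z^{-1}e^{-\nu\tau}\bigr)
+4\nu^2\,\frac{u(\eta-\alpha u)}{\sinh^2\tau}\Bigr]\frac{d\tau}{\sqrt u}.
\]
For $-1<x<1$, let $\sigma_s$ be the loop in the $\tau$-plane around the two
zeros of $u$ adjacent to $i\pi s$, $s\in\mathbb Z$. For other $x\ne\pm1$ the
loops and the functions are continued analytically. These loops are closed on
(\ref{3.2}), and $\oint\cK_1dG=0$ along them. By (\ref{2.3}),
\begin{equation}\label{4.1}
\cP_\mu:=\oint_{\sigma_s}e^{\mu\tau}u^{-1/2}d\tau
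=c_s\,e^{i\pi s\mu}f_\mu\bigl((-1)^sx\bigr),
\end{equation}
with constants $c_s\ne0$. Also $\oint e^{\mu\tau}u^{-3/2}d\tau=2\cP_\mu'$.
Integration by parts gives
\[
\oint\frac{\sqrt u\,d\tau}{\sinh^2\tau}=\frac{\cP_1}2,\qquad
\oint\frac{\sqrt u\,\cosh\tau\,d\tau}{\sinh^2\tau}=\frac{\cP_0}2,
\]
and $\cP_1=x\cP_0+2(x^2-1)\cP_0'$ by (\ref{2.4}). Therefore, up to a nonzero
factor,
\[
N_{\sigma_s}=p^2\bigl(e^{i\pi s\nu}\cA_sZ+2\cB_s+e^{-i\pi s\nu}\cA_sZ^{-1}\bigr)
+O(p^3),
\]
where $\cA_s=L[f_\nu((-1)^sx)]$ and $\cB_s=L_0[f_0((-1)^sx)]$.

By Proposition \ref{P1}, the coefficients of $p^2$ for any two values of $s$
are linearly dependent. Comparing $s$ with $s+2$ gives
$\cA_s^2\sin2\pi\nu=0$. In case (a) we get $\cA_0=\cA_1=0$, so
$\eta=\kappa=0$, because the Wronskian of $f_\nu(x)$ and $f_\nu(-x)$ does not
vanish. In case (b), $\cA_1=(-1)^n\cA_0$, and comparing $s=0,1$ gives
$\cA_0=0$. In case (c) the same comparison gives
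$\cA_0\cB_1=(-1)^n\cA_1\cB_0$, which is the assertion.
\end{proof}

By (a), $2\nu\in\mathbb N$. Thus $\Delta^2>0$ and $K<0$. We rescale to $K=-1$
and rotate so that $\delta>0$. Now $|\alpha|<1$ and $\Delta^2=1-\alpha^2$.

If $\nu=\frac12$, then (b) gives $\kappa=0$, that is, $\beta=-\alpha/2$. If
$\nu=1$, then (\ref{3.7}) gives $\kappa(\kappa+\alpha)=0$. For $\kappa=0$ we
can take $s_2,s_3$ constant. Then $s_{4,2}=-\ha/128$ and
$r_{5,2}=-3\ha^2/128$, so $\alpha=0$ by Proposition \ref{P2}. Hence
$\kappa=-\alpha$ in either case, that is, $\beta=-\alpha$.

It remains to derive a contradiction from the assumption
\begin{equation}\label{4.2}
2\nu\in\mathbb N,\qquad \nu\ge\tfrac32,\qquad (\nu,\kappa)\ne(2,-3\alpha).
\end{equation}

\subsection{Leaves with $(j,k)\ne(0,0)$}

Suppose first that $(\alpha,k)\neq(0,0)$. The quadratic polynomial $D(h)$ is
positive on the real line, so it has a non-real root $h_0$, and
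$\ell(h_0)\ne0$. As $h\to h_0$ we have $x\to\infty$, while
\[
\lambda:=\frac\eta x=\frac{2\Delta^2h}{k+2\alpha h}
\]
has a finite limit $\lambda_0$. If $k\ne0$, then $\lambda_0$ is not real. If
$k=0$, then $\lambda=\Delta^2/\alpha$ is constant and has the sign of
$\alpha$.

For $\nu=n+\frac12$, condition (b) reads $2\lambda xP_n'=\kappa P_n$. Hence
$2n\lambda_0=\kappa$, which forces $k=0$. Then $P_n$ is a monomial, so $n=1$
and $\alpha\kappa=2\Delta^2$.

Let $\nu=n\ge2$. Condition (c) is unchanged if $(f_0,g_0)$ is replaced by
another basis of solutions of Legendre's equation and $f_n,g_n$ are defined by
(\ref{2.4}). For large $x$ we take the standard Legendre functions. Up to
constant factors they satisfy
\begin{gather*}
f_n=x^{n-1/2}\bigl(1+u_1x^{-2}+o(x^{-2})\bigr),\quad u_1\neq0,\qquad
g_n=O(x^{-n-1/2}),\\
g_0=x^{-1/2}\bigl(1+\tfrac3{16}x^{-2}+\tfrac{105}{1024}x^{-4}+\cdots\bigr),
\qquad f_0=O(x^{-1/2}\ln x),
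\end{gather*}
and these expansions may be differentiated. Then (c) gives
\begin{equation}\label{4.3}
\bigl(A_0+u_1A_1x^{-2}+o(x^{-2})\bigr)
\bigl(B_0+\tfrac3{16}B_1x^{-2}+o(x^{-2})\bigr)=O(x^{2-2n}\ln x),
\end{equation}
where
\begin{align*}
A_0&=(2n-1)\lambda-\kappa,& A_1-A_0&=-4\lambda,\\
4B_0&=(n^2-4)\lambda-3n^2\alpha-4\kappa,&
8(B_1-B_0)&=(3n^2-32)\lambda+3n^2\alpha .
\end{align*}
In particular $A_0B_0=0$ at $\lambda=\lambda_0$. For $k\ne0$ this forces $n=2$
and $\kappa=-3\alpha$, contrary to (\ref{4.2}).

So $k=0$ and $\lambda\alpha>0$. The first factor in (\ref{4.3}) vanishes to
order at most one in $x^{-2}$. For $n\geq4$ so does the second, and
(\ref{4.3}) fails. For $n=3$ we need $A_0=B_0=0$ or $B_0=B_1=0$. The first
alternative gives $5\lambda=-9\alpha$, which is impossible, and the second
gives $\kappa=0$. For $n=2$ we need $A_0=0$. Three cases remain, all with
$k=0$ and $\alpha\neq0$.

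\medskip\noindent
\emph{Case $\nu=\frac32$, $\ha\hk=2$.} From (\ref{3.6}),
\begin{gather*}
s_2=-\frac\hk{16}X+\frac{2\hk+9\ha}8+\frac\hk{32}X^{-1},\qquad
s_{3,2}=\frac{\hk^2}{128},\qquad s_{3,1}=\frac{\hk(3\ha+2\hk)}{32},\\
256\,r_{4,1}=19\hk^3+68\ha\hk^2+54\ha^2\hk-2\hk+8\ha=19\hk^3+134\hk+116\ha .
\end{gather*}
Since $\ha$ and $\hk$ have the same sign, $r_{4,1}\neq0$. This contradicts
Proposition \ref{P2}.

\medskip\noindent
\emph{Case $\nu=2$, $\ha\hk=3$.} Now (\ref{3.6}) gives
\begin{gather*}
s_2=-\frac\hk{24}X+\frac{\hk+8\ha}4+\frac\hk{40}X^{-1},\qquad
s_{3,2}=\frac{\hk^2}{288},\qquad s_{3,1}=\frac{\hk(2\ha+\hk)}{48},\\
s_{3,0}=2\ha^2+\frac{\ha\hk}4-\frac{\hk^2}{60}+\frac23,\qquad
s_{3,-1}=\frac{\hk(2\ha-\hk)}{240},\\
s_{4,2}=-\frac{41\ha\hk^2+22\hk^3}{5760}-\frac{\ha+2\hk}{640},\\
s_{4,1}=-\frac{\ha^2\hk}{12}-\frac{11\ha\hk^2}{96}-\frac{151\hk^3}{5760}
-\frac{3\ha-2\hk}{96}.
\end{gather*}
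Hence
\begin{align*}
-720\,r_{5,1}&=(\hk+3\ha)(23\hk^3+125\ha\hk^2+120\ha^2\hk-33\hk+45\ha)\\
&=(\hk+3\ha)(23\hk^3+342\hk+405\ha)\neq0,
\end{align*}
again contrary to Proposition \ref{P2}. The factor $\hk+3\ha$ corresponds to
the integrable case (2).

\medskip\noindent
\emph{Case $\nu=3$, $\kappa=0$.} Take $h=0$, so that $x=\eta=0$. By
(\ref{3.3}), the first term of $\cK$ which depends on $\psi$ is
$\alpha p^4\cosh^4\psi/(8wY)$. Use (\ref{2.2}) and (\ref{4.1}), and normalize
$N_{\sigma_s}$, $s=0,1$, as in Proposition \ref{P3}. The coefficients of $p^2$
are both equal to $-18\alpha f_0(0)\ne0$, and those of $p^3$ do not depend on
$Z$. The coefficient of $p^4Z^2$ is $(-1)^sf_6'(0)$ times a common nonzero
constant. Therefore $\{N_{\sigma_0},N_{\sigma_1}\}$ has a nonzero term
$p^5Z^2$, a contradiction.

\medskip
Now let $\alpha=k=0$ and $j\neq0$. Then $\Delta=1$, $x=0$, and $\eta$ is a
non-constant function of $h$. Below, all Legendre functions are evaluated at
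$0$. We have
\[
\cA_s=2(-1)^s\eta f_\nu'-\kappa f_\nu,\qquad
\cB_s=2(-1)^s(1-\nu^2)\eta f_0'-\kappa f_0 .
\]
For $\nu=n+\frac12$, condition (b) requires $n$ even and $\kappa=0$. For odd
$\nu$, condition (c) reads $\kappa^2f_\nu f_0=4(1-\nu^2)\eta^2f_\nu'f_0'$,
which is impossible. For even $\nu$ it reads
$\kappa\bigl(f_\nu'f_0+(\nu^2-1)f_\nu f_0'\bigr)=0$, and (\ref{2.6}) gives
$\kappa=0$. Thus $\beta=0$ and $\xi=\nu Gp-h(1-m^2/w)^{-1/2}$.

At $h=0$ the momentum $p$ is constant and $\zeta^2=w^2-\nu^2p^2w-j^2$. Put
$\varrho=p^2/j$ and parametrize this curve by $w=cu$, $u=\cosh\tau-x$,
$\zeta=c\sinh\tau$, where now
\[
c=j+O(\varrho^2),\qquad x=-\tfrac12\nu^2\varrho+O(\varrho^3).
\]
The solutions are $X=Ze^{\nu\tau}$, so the holonomy along $\sigma_s$ is
trivial. Consequently $N_{\sigma_s}=hN_s+O(h^2)$ and $\{N_0,N_1\}=0$, where
$N_s$ is the integral of $\partial_h\cK\,dG$ along the unperturbed solutions.
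Up to additive and multiplicative constants,
\[
N_s=c^{-1/2}\oint_{\sigma_s}\Bigl(1-\frac{p^2\cosh^2\psi}{cu}\Bigr)^{-1/2}
\frac{d\tau}{\sqrt u}.
\]
We expand this using (\ref{4.1}) and
$\oint e^{\mu\tau}u^{-5/2}d\tau=\frac43\cP_\mu''$. The result is
\[
N_s=(-1)^s\varrho\,U(e^{i\pi s\nu}Z)+\varrho^2V(e^{i\pi s\nu}Z)+O(\varrho^3),
\]
where
\begin{align*}
U&=\tfrac14f_\nu'\,(Z+Z^{-1})+\tfrac12(1-\nu^2)f_0'\neq0,\\
V&=\tfrac1{32}f_{2\nu}''\,(Z^2+Z^{-2})+\tfrac18(1-\nu^2)f_\nu''\,(Z+Z^{-1})
+\mathrm{const}.
\end{align*}
In both remaining cases $U(e^{i\pi\nu}Z)=U(Z)$. So $\{N_0,N_0+N_1\}=0$ implies
that $V(Z)+V(e^{i\pi\nu}Z)$ is a constant multiple of $U^2$.

If $\nu=n+\frac12$ with even $n\ge2$, then $U$ is constant while
$f_\nu''=P_n''(0)\neq0$, a contradiction. If $\nu$ is even, the coefficients
of $Z^2$ and $Z$ give $f_{2\nu}''f_0'=f_\nu''f_\nu'$. By (\ref{2.6}) this is
\[
\varsigma_\nu=\frac{\nu^2-1/4}{4\nu^2-1/4}.
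\]
The left side decreases with $\nu$, the right side increases, and both equal
$5/21$ at $\nu=2$. So $\nu=2$ and $\kappa=\alpha=0$, contrary to (\ref{4.2}).

\subsection{The nilpotent cone}

Let $j=k=0$, $h\ne0$, and put
\[
\chi=\sqrt{\beta^2+\delta^2}=\sqrt{\beta^2+\nu^2(1-\alpha^2)} .
\]
We exclude $\chi\le\frac12$ by Proposition \ref{P3}, and $\chi>\frac12$ by
means of a second invariant hypersurface.

\medskip\noindent
\emph{Case $\chi\le\frac12$.} Changing the signs of $\Ga$ and $H$ and rotating
if necessary, we assume $\alpha\geq0$. On the cone $x=\alpha$ and
$\eta=\Delta^2$, so
\[
L=2\Delta^2\partial_x-\kappa,\qquad L_0=-2(\nu^2-1)\Delta^2\partial_x-\kappa .
\]
We have $\nu^2\Delta^2\le\frac14$, $x\ge1-\Delta^2\geq\frac89$ and
$2|\beta|\le1-2\nu^2\Delta^2$. Therefore
\[
\kappa\ge(2\nu^2-1)\Delta^2\ge\tfrac{14}9\nu^2\Delta^2,\qquad
\nu^2\,\frac{1-x}2=\frac{\nu^2\Delta^2}{2(1+x)}<\frac1{15}.
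\]
The ratios of consecutive coefficients of the series (\ref{2.3}) are at most
$\max(1,\mu^2)$ in absolute value. Comparison with a geometric series gives
\[
f_\mu\ge\tfrac{13}{14}\quad(0\le\mu\le\nu),\qquad
|f_\nu'|<\tfrac35\nu^2,\qquad |f_0'|<\tfrac35 .
\]
Since $\frac{13}9>\frac65$, it follows that $Lf_\nu<0$ and $L_0f_0<0$. This
contradicts (b). For $\nu=n$, (\ref{2.5}) shows that $g_0/f_0>g_n/f_n$ and
that
\[
\frac{Lg_n}{Lf_n}=\frac{g_n}{f_n}+\frac2{f_n\,Lf_n}
<\frac{g_0}{f_0}-\frac{2(n^2-1)}{f_0\,L_0f_0}=\frac{L_0g_0}{L_0f_0}.
\]
This contradicts (c).

\medskip\noindent
\emph{Case $\chi>\frac12$.} Put
$v(z)=\bigl(\frac{1-z^2}2,\frac{i(1+z^2)}2,z\bigr)$ and parametrize the cone
by
\[
\M=p_1v(z_1)+p_2v(z_2),\qquad i\Ga=p_1v(z_1)-p_2v(z_2).
\]
These are canonical coordinates, up to the factor $i$, on the resolution
$T^*\mathbb P^1\times T^*\mathbb P^1$ of the cone. The function $F$ is
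meromorphic on the resolution. Let
\[
e(z)=\beta z+\tfrac12\delta(1-z^2),\qquad E(z)=z\,e(z).
\]
The cubic $E$ has the distinct roots $0$ and $z_\pm=(\beta\pm\chi)/\delta$. We
have $H=E(z_1)p_1^2+b\,p_1p_2+E(z_2)p_2^2$, where
\[
b=z_1^2-z_2^2-\alpha(z_1-z_2)^2+z_2e(z_1)+z_1e(z_2).
\]
The hypersurface $p_2=0$ is invariant. Near it we take $z=z_1$ as time on
$H=h$, so that the Hamiltonian is $-p_1$. After the canonical change
$z_2=z+1/y$, $p_2=-y^2p$, the Hamiltonian is, up to a function of $z$,
\[
\frac{T-(E'-2z)y}{2E}\,p
-\frac{-8zEy^3+Wy^2+\cdots}{8\sqrt h\,E^{3/2}}\,p^2+O(p^3).
\]
Here $T=1+\alpha+\delta z/2$, $W=(E'-2z)^2-4TE-2EE''$, and the dots denote
terms of degree at most one in $y$.

The term linear in $p$ is removed by the substitution
$y=\Lambda E^{-1/2}(\bar y+t)$, $p=\Lambda^{-1}E^{1/2}\bar p$, where
\[
\Lambda=\Bigl(\frac{z-z_-}{z-z_+}\Bigr)^{1/\chi},\qquad
\frac{\Lambda'}\Lambda=\frac1e,\qquad
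t=\int_{z_0}^z\frac{T\,dz}{2\Lambda E^{1/2}} .
\]
The term of second order becomes a constant multiple of
\[
\bar p^{\,2}\bigl[-8(\bar y+t)^3d\Lambda+(\bar y+t)^2\,WE^{-3/2}dz+\cdots\bigr].
\]
Call a loop $\sigma$ based at $z_0$ \emph{admissible} if $\Lambda$ and
$E^{1/2}$ return to their values along it, and put
$t_\sigma=\oint_\sigma dt$. Its holonomy is the time-one map of
$\mathrm{const}\cdot\bar p^{\,2}\Theta_\sigma(\bar y)+O(\bar p^{\,3})$,
followed by the shift $\bar y\mapsto\bar y+t_\sigma$. Here $\Theta_\sigma$ is
the integral of the square bracket. Its cubic term vanishes, and integration
by parts shows that its coefficient of $\bar y^2$ is
\[
\oint_\sigma\omega-24\Lambda(z_0)t_\sigma,\qquad
\omega=\bigl(WE^{-3/2}+12TE^{-1/2}\bigr)dz .
\]
Subtract from $\omega$ the differential of $(8z-2E'-8ze'/\chi^2)E^{-1/2}$ and
use $e'^2=\chi^2-2\delta e$. On the elliptic curve defined by $E^{1/2}$ we
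obtain, modulo exact forms,
\begin{equation}\label{4.4}
\omega\equiv4\bigl(2\alpha+\beta\chi^{-2}+(1-\chi^{-2})\delta z\bigr)E^{-1/2}dz .
\end{equation}
Recall that $E^{-1/2}dz$ and $zE^{-1/2}dz$ form a basis of the cohomology of
this curve.

Suppose that some $t_\sigma\ne0$. Over $z_0$ write
$F=\bar p^{\,l}(F_0+\bar pF_1+\cdots)$. The $F_i$ are meromorphic on
$\mathbb P^1$, so they are rational in $\bar y$. Being invariant under a
shift, $F_0$ is constant. After subtracting a constant from $F$ and rescaling,
we may assume $l\ne0$ and $F_0=1$. At the next order,
$F_1(\bar y+t_\sigma)-F_1(\bar y)$ is a fixed nonzero multiple of
$\Theta_\sigma'(\bar y)$. So $F_1$ is a polynomial of degree at most two, and
comparing the coefficients of $\bar y$ gives
\begin{equation}\label{4.5}
\oint_\sigma\omega=C_0\,t_\sigma
\end{equation}
for all admissible $\sigma$, with one constant $C_0$.

If $\chi\ne1$, then $1/\chi\notin\mathbb Z$. Conjugate $\sigma$ by a loop
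around $0$ and $z_-$. This multiplies $t_\sigma$ by
$e^{\pm2\pi i/\chi}\neq1$ and preserves $\oint_\sigma\omega$, so $C_0=0$. The
double of any loop on the elliptic curve can be made admissible by adding
small circles around the point $z_-$. Hence $\omega$ is exact, contrary to
(\ref{4.4}).

If $\chi=1$, all loops on the curve are admissible. We have
\[
\frac{dz}{(z-z_-)E^{1/2}}\equiv-\frac{\delta(z-z_-)\,dz}{2z_-E^{1/2}},
\]
so the coefficient of $zE^{-1/2}dz$ in the class of $2\,dt$ is
$(\alpha+\beta)/z_-$. Then (\ref{4.4}) and (\ref{4.5}) give
$(\alpha+\beta)(2\alpha+\beta)=0$. But this implies
$\chi^2\geq\alpha^2+\nu^2(1-\alpha^2)>1$, a contradiction.

So all $t_\sigma$ vanish. Consider the equation
\[
2Ey'+(E'-2z)y=T .
\]
Its affine monodromy group contains no nontrivial translation, because the
square of a translation comes from an admissible loop. The group is therefore
abelian. The loop around $0$ has multiplier $-1$, and its unique fixed
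solution is fixed by the whole group. This solution is rational, since all
singular points are regular. It is not a polynomial, by a count of degrees.
The only possible pole is $z_+$, of order $n=\frac12+\frac1\chi$. As
$\chi>\frac12$, either $(n,\chi)=(1,2)$ or $(n,\chi)=(2,\frac23)$.

Moreover, the residue at $z_-$ of
\[
dt=\mathrm{const}\cdot T\,(z-z_+)^{n-1}(z-z_-)^{-n}z^{-1/2}dz
\]
must vanish. For $n=1$ this gives $\beta=-2\alpha$, and then $\chi=2$ gives
$\nu=2$, contrary to (\ref{4.2}). For $n=2$ it gives
$\beta(2\alpha+\beta)=-\frac89$, which is impossible for $|\alpha|<1$ and
$|\beta|<\frac23$. This proves (iii)$\Rightarrow$(ii) for $\Delta\neq0$.

\subsection{End of the proof}

Let $\Delta=0$ and $\delta\neq0$, and suppose that $F$ is an additional
rational integral. Choose $h$ with $h\ell q\ne0$ such that $F$ restricts to an
integral on the level. Then $Y^2=\ell w-q$ and $\psi=\psi_0+\delta Y/\ell$.
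Write $F=p^l(F_0+pF_1+\cdots)$, with $F_i$ rational in $G,Y,e^\psi$.

The function $F_0$ is constant along the solutions with $p=0$, and
$e^{\delta Y/\ell}$ is transcendental, so $F_0$ is constant. As before we may
assume $l\ne0$ and $F_0=1$. Then $dF_1=l\,\partial_\psi\cK_2\,dG$ along these
solutions. Take the coefficient of $e^{2\psi}$ in the Laurent expansion of
$F_1$ in $e^\psi$, and write its odd part in $G$ as $R(Y)/G$. By (\ref{3.4}),
the rational function $R$ satisfies
\[
\Bigl(R'+\frac{2\delta}\ell R\Bigr)w-\frac Y\ell R=\frac l{4\ell}(\kappa w-h),
\qquad w=\frac{Y^2+q}\ell .
\]
A pole of $R$ would produce a pole on the left, so $R$ is a polynomial.
Comparing degrees shows that $R$ is constant, and the term linear in $Y$ gives
$R=0$. Then $h=0$, a contradiction. Thus (i) implies (ii) in all cases.

Finally, assume (ii). If $\delta=0$, then $M_3$ is an integral. It is
independent of $H$ on the leaf, since it commutes with $|\M|^2$ and $H$ does
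not. Otherwise we are in one of the cases (2)--(4), with $a_1\neq0$. Put
$\mathbf n=\Ga+\mathbf a\times\M$. On the cone, the integrals listed in
\cite[Examples 1--3]{SW} reduce to
\[
M_3\bigl(|\mathbf n|^2+(\mathbf a,\M)^2\bigr),\qquad M_3^2|\mathbf n|^2,\qquad
a_1^2M_3^2|\M|^2n_2^2 ,
\]
respectively. None of them vanishes identically on the cone. By homogeneity,
none vanishes identically on any leaf. Each vanishes on $M_3=0$, where $H$ is
not constant, so it is independent of $H$ on every leaf. Hence (ii) implies
(i), and (i) trivially implies (iii).\qed

\end{document}
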